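\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prp}[lma]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\newtheorem{corx}[thmx]{Corollary}
\theoremstyle{definition}
\newtheorem{pgr}[lma]{}
\newtheorem{dfn}[lma]{Definition}
\newtheorem{exa}[lma]{Example}
\numberwithin{equation}{section}

\newcommand{\KK}{\mathbb{K}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\tr}{\mathrm{t}}
\newcommand{\Bdd}{\mathcal{L}}
\newcommand{\Lip}{\mathrm{Lip}}
\newcommand{\tensProj}{\widehat{\otimes}}
\newcommand{\weakStar}{weak${}^*$}
\newcommand{\eps}{\varepsilon}

\title[Isometric preduals of $\Bdd(X,Y)$]{Automatic module structure for isometric preduals of spaces of bounded linear operators}
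\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Gardella and Thiel showed that preduals of $Y$ correspond to the preduals of $\Bdd(X,Y)$ that are compatible with the right action of $\Bdd(X)$.
We determine the separable Banach spaces $X$ for which, in the isometric setting, compatibility is automatic for every~$Y$: they are the spaces without nontrivial vector-valued multipliers.
Without separability, the same condition characterizes when all contractive projections $\Bdd(X,Y)^{**}\to\Bdd(X,Y)$ are module maps, and an example shows that the two properties then differ.

For $X$ reflexive, or real with the Radon--Nikod\'ym property, we classify the isometric preduals of $\Bdd(X,Y)$ for arbitrary $Y$, answering a question of Thiel.
We also show that $\Bdd(L^1[0,1])$ is isometrically a dual space, although $L^1[0,1]$ has no predual.
\end{abstract}

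\maketitle

\section{Introduction}

Let $X$ and $Y$ be Banach spaces with $X\neq\{0\}$.
A predual $F\subseteq Y^*$ gives rise to a predual $X\overline{\otimes}_YF$ of $\Bdd(X,Y)$, and we call preduals of this form \emph{induced}.
By the main theorem of Gardella and Thiel \cite{GT}, the assignment $F\mapsto X\overline{\otimes}_YF$ is a bijection onto the preduals that make $\Bdd(X,Y)$ a right dual $\Bdd(X)$-module.
We study when this module hypothesis can be removed.

For general preduals it cannot be removed even when $X=Y=\ell_2$; see \cite[Example~6.7]{GT}.
For isometric preduals, the situation is more interesting.
Godefroy and Saphar proved that $\Bdd(X,F^*)$ has a strongly unique isometric predual if both $X$ and $F$ have the Radon--Nikod\'ym property (RNP); see \cite[Proposition~5.10]{GS}.
For arbitrary $Y$, the closest earlier work is by Thiel \cite{Thi}.
He showed that if $X$ is a Hilbert space, or a projective tensor product of Hilbert spaces, then every contractive projection $\Bdd(X,Y)^{**}\to\Bdd(X,Y)$ is a module map, and hence every isometric predual is induced.
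He asked for general conditions under which these two conclusions hold \cite[Problems~1.1 and~1.2]{Thi}, and specifically about spaces with the RNP and $L^p$-spaces \cite[Question~2.13]{Thi}.

We answer this in terms of a condition that involves only $X$.
Given a Banach space $W$, a \emph{$W$-multiplier} of $X$ is a linear map $S\colon\Bdd(X,W)\to X^*$ satisfying
\[
\|x^*+S(a)\|\leq\sup_{\|z\|\leq1}\big(|x^*(z)|+\|a(z)\|\big)
\]
for all $x^*\in X^*$ and $a\in\Bdd(X,W)$.
Composition with a contractive functional on $W$ is a multiplier, and we call $X$ \emph{rigid} if there are no other $X^{**}$-multipliers.
The following is our main result.

\begin{thmx}[See Theorems~\ref{thm:proj}, \ref{thm:sep} and~\ref{thm:nonsep}]
\label{thm:A}
Let $X\neq\{0\}$ be a Banach space, and consider the following statements:
\begin{enumerate}
\item $X$ is rigid.
\item For every $Y$, every contractive projection $\Bdd(X,Y)^{**}\to\Bdd(X,Y)$ is a right $\Bdd(X)$-module map.
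\item For every $Y$, the assignment $F\mapsto X\overline{\otimes}_YF$ is a bijection from the isometric preduals of $Y$ onto the set of all isometric preduals of $\Bdd(X,Y)$.
\end{enumerate}
Then (1) and (2) are equivalent and imply (3).
If $X$ is separable, then all three are equivalent.
There is a space of density $\aleph_1$ that satisfies (3) but not (1).
\end{thmx}

In (2), and in (3) for separable $X$, it suffices to test the single space $Y=\KK\oplus_1\ell_1(X^{**})$.
We do not obtain an intrinsic description of (3) for all nonseparable spaces.
However, under the RNP no separability is needed, and rigidity becomes a geometric condition.

\begin{thmx}[See Theorem~\ref{thm:RNP} and Corollary~\ref{cor:class}]
\label{thm:B}
Let $X\neq\{0\}$ have the RNP.
Then (1), (2) and (3) are equivalent, and they hold if and only if every operator on $X$ that has all strongly exposed points of the unit ball as eigenvectors is scalar.

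If $X$ is moreover real or reflexive, this happens if and only if $X$ is not the $\ell_1$-sum of two nonzero subspaces.
Every such real or reflexive $X$ is an $\ell_1$-sum of rigid spaces $X_i$, $i\in I$, and the isometric preduals of $\Bdd(X,Y)$ correspond to families $(F_i)_{i\in I}$ of isometric preduals of $Y$.
\end{thmx}

Thus, Thiel's question has a negative answer for the RNP in general, and a positive answer for $L^p$-spaces with $1<p<\infty$.
The criterion can also be verified in the absence of strongly exposed points.

\begin{corx}[See Corollary~\ref{cor:LUR} and Theorem~\ref{thm:Lip}]
Statements (2) and (3) hold if $X$ is locally uniformly convex, in particular for $X=L^p(\mu)$ with $1<p<\infty$.
They also hold if $X$ is the Lipschitz-free space over a real Banach space of dimension at least two.
\end{corx}

On the other hand, the predual of the hyperfinite $\mathrm{II}_1$-factor fails (3), in contrast to the trace-class operators; see Example~\ref{exa:R}.

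Finally, one may ask whether the module hypothesis is needed for the mere \emph{existence} of a predual of $Y$.
Hennefeld \cite{Hen} showed that if $X$ has an unconditional basis and $\Bdd(X)$ is isomorphic to a dual space, then so is $X$; see \cite{Rao} for related results with $Y=C(K)$.
In general, the hypothesis is needed, even for isometric preduals and $X=Y$.

\begin{thmx}[See Proposition~\ref{prp:exist} and Theorem~\ref{thm:L1}]
If the unit ball of $X$ has a strongly exposed point, then $\Bdd(X,Y)$ has an isometric predual if and only if $Y$ does.
However, $\Bdd(L^1[0,1])$ has a separable isometric predual, while $L^1[0,1]$ is not isomorphic to a dual space.
\end{thmx}

\subsection*{Notation}

We largely follow \cite{GT}.
Scalars are $\KK=\RR$ or $\KK=\mathbb{C}$, and $X$ always denotes a nonzero Banach space.
Its closed unit ball is $B_X$, and $\kappa_X\colon X\to X^{**}$ is the canonical embedding.
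The transpose of an operator $a$ is $a^\tr$.
We set $\theta_{y,x^*}(x)=x^*(x)y$, $\Theta_{x^*}(y)=\theta_{y,x^*}$ and $\ev_x(f)=f(x)$.
An operator $b\in\Bdd(X)$ acts on $\Bdd(X,Y)$ by $f\mapsto fb=f\circ b$, and the bitranspose of this map is written $f^{**}\mapsto f^{**}b$.
We identify $(X\tensProj V)^*$ with $\Bdd(X,V^*)$.

\section{Preliminaries}

\subsection{Preduals and projections}

\begin{pgr}
An \emph{isometric predual} of a Banach space $E$ is a closed subspace $G\subseteq E^*$ for which the evaluation map $E\to G^*$ is an isometric isomorphism.
Isometric preduals correspond to contractive projections $r\colon E^{**}\to E$ with \weakStar{} closed kernel, via $\ker(r)=G^\perp$; see \cite[Paragraph~2.5]{GT}.
In this case $\langle f^{**},\varphi\rangle=\varphi(r(f^{**}))$ for $f^{**}\in E^{**}$ and $\varphi\in G$.

For a predual $F\subseteq Y^*$, the induced predual $X\overline{\otimes}_YF\subseteq\Bdd(X,Y)^*$ is the closed span of the functionals $f\mapsto y^*(f(x))$, with $x\in X$ and $y^*\in F$.
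For a projection $\pi\colon Y^{**}\to Y$, the formula $r_\pi(f^{**})(x)=\pi(\ev_x^{\tr\tr}(f^{**}))$ defines a right $\Bdd(X)$-module projection $r_\pi\colon\Bdd(X,Y)^{**}\to\Bdd(X,Y)$.
\end{pgr}

We use the following results from \cite[Lemma~4.4, Theorems~4.7 and~5.5]{GT}.

\begin{thm}[Gardella--Thiel]
\label{thm:GT}
Let $Y$ be a Banach space.
\begin{enumerate}
\item Let $r\colon\Bdd(X,Y)^{**}\to\Bdd(X,Y)$ be a contractive projection, and let $\|x_0\|=\|x_0^*\|=x_0^*(x_0)=1$.
Then $\pi=\ev_{x_0}\circ r\circ\Theta_{x_0^*}^{\tr\tr}$ is a contractive projection $Y^{**}\to Y$, and $r_\pi(f^{**})(x)=r(f^{**}\theta_{x,x_0^*})(x_0)$ for all $f^{**}$ and $x$.
\item The assignment $F\mapsto X\overline{\otimes}_YF$ is a bijection from the isometric preduals of $Y$ onto those isometric preduals of $\Bdd(X,Y)$ whose associated projection is a right $\Bdd(X)$-module map.
\end{enumerate}
\end{thm}

\subsection{Multipliers and rigid spaces}

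For $x^*\in X^*$ and $a\in\Bdd(X,W)$, set
\[
\|(x^*,a)\|=\sup_{z\in B_X}\big(|x^*(z)|+\|a(z)\|\big).
\]
This is the norm of the pair $(x^*,a)$ as an operator $X\to\KK\oplus_1W$.

\begin{dfn}
A \emph{$W$-multiplier} of $X$ is a linear map $S\colon\Bdd(X,W)\to X^*$ such that $\|x^*+S(a)\|\leq\|(x^*,a)\|$ for all $x^*$ and $a$.
It is \emph{trivial} if there is $w^*\in W^*$ with $S(a)=w^*\circ a$ for all $a$.
We say that $X$ is \emph{rigid} if all its $X^{**}$-multipliers are trivial.
\end{dfn}

The $\KK$-multipliers are the operators on $X^*$ that are $M$-bounded with constant one in the sense of Alfsen--Effros and Behrends; see \cite[Section~I.3]{HWW}.
After rotating $x^*$, the defining inequality takes the equivalent form
\begin{equation}
\label{eq:mult}
|x^*(x)|+|S(a)(x)|\leq\|(x^*,a)\|\,\|x\|\qquad(x\in X).
\end{equation}

\begin{lma}
\label{lma:trivial}
A $W$-multiplier $S$ is trivial if and only if $S(ab)=S(a)\circ b$ for all $a\in\Bdd(X,W)$ and $b\in\Bdd(X)$.
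\end{lma}
\begin{proof}
The forward implication is clear.
Conversely, let $x_0^*(x_0)=1$, and set $w^*(w)=S(\theta_{w,x_0^*})(x_0)$.
Then $S(a)(x)=S(a\theta_{x,x_0^*})(x_0)=w^*(a(x))$.
\end{proof}

The next lemma rests on the device of adding a large multiple of a fixed element, familiar from the proof of Tomiyama's theorem and used in \cite[Theorem~2.4]{Thi}.

\begin{lma}
\label{lma:exposed}
Let $D\subseteq B_X$ be invariant under scalars of modulus one, with closed convex hull $B_X$.
Let $x\in B_X$ and $x^*\in X^*$ satisfy $x^*(x)=\|x^*\|$, and let $a\in\Bdd(X,W)$.
Assume that $a(z_n)\to a(x)$ whenever $z_n\in D$ and $x^*(z_n)\to\|x^*\|$.
Then $|S(a)(x)|\leq\|a(x)\|$ for every $W$-multiplier $S$.
\end{lma}
\begin{proof}
Given $\eps>0$, choose $\delta>0$ such that $\|a(z)\|\leq\|a(x)\|+\eps$ for all $z\in D$ with $|x^*(z)|>\|x^*\|-\delta$.
Let $\lambda\geq\|a\|/\delta$.
The supremum defining $\|(\lambda x^*,a)\|$ may be taken over $D$.
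Considering separately the points with $|x^*(z)|>\|x^*\|-\delta$ and the remaining ones, we get
\begin{equation}
\label{eq:large}
\|(\lambda x^*,a)\|\leq\lambda\|x^*\|+\|a(x)\|+\eps.
\end{equation}
By \eqref{eq:mult}, the left-hand side is at least $\lambda\|x^*\|+|S(a)(x)|$.
\end{proof}

\section{Contractive projections onto \texorpdfstring{$\Bdd(X,Y)$}{L(X,Y)}}

In this section we pass from contractive projections to multipliers (Lemma~\ref{lma:projToMult}) and back (Proposition~\ref{prp:twist}).
Together, these constructions give Theorem~\ref{thm:proj}.

\begin{lma}
\label{lma:projToMult}
Let $r\colon\Bdd(X,Y)^{**}\to\Bdd(X,Y)$ be a contractive projection, let $f^{**}$ be in the unit ball of $\Bdd(X,Y)^{**}$, and let $y^*\in Y^*$ be a norm-attaining functional of norm one.
Then there is an $X^{**}$-multiplier $S$ such that
\[
S(\kappa_Xb)=y^*\circ r(f^{**}b)\qquad\text{for all }b\in\Bdd(X).
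\]
\end{lma}
\begin{proof}
By Theorem~\ref{thm:GT}(1), there is a contractive projection $\pi\colon Y^{**}\to Y$.
For $a\in\Bdd(X,X^{**})$, define an operator $R_a$ on $\Bdd(X,Y)$ by $R_a(f)=\pi\circ f^{\tr\tr}\circ a$, and set
\[
S(a)=y^*\circ r(R_a^{\tr\tr}(f^{**})).
\]
Then $S$ is linear, and the stated formula holds because $R_{\kappa_Xb}(f)=fb$.

Choose $y\in Y$ with $\|y\|=y^*(y)=1$.
For $x^*\in X^*$ and $\|f\|\leq1$, we have $\|\theta_{y,x^*}+R_a(f)\|\leq\|(x^*,a)\|$.
Using that $r$ is a projection at the first step, and Goldstine's theorem at the last step, we obtain
\[
\|x^*+S(a)\|
=\big\|y^*\circ r\big(\theta_{y,x^*}+R_a^{\tr\tr}(f^{**})\big)\big\|
\leq\|\theta_{y,x^*}+R_a^{\tr\tr}(f^{**})\|
\leq\|(x^*,a)\|.\qedhere
\]
\end{proof}

\begin{pgr}
Given a dual space $W=V^*$, set $Y_W=\KK\oplus_1\ell_1(W)$.
We write $f\in\Bdd(X,Y_W)$ as a sequence $(f_0,f_1,\ldots)$ with $f_0\in X^*$ and $f_n\in\Bdd(X,W)$ for $n\geq1$.

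The model for the next construction is the family of isometric preduals of $\ell_1$ in which the unit vectors converge to a multiple of the first one; see \cite{CMP}.
We replace the scalar factor by a multiplier.
For use in Section~\ref{sec:preduals}, we allow a sequence of approximate multipliers that are only partially defined.
\end{pgr}

\begin{prp}
\label{prp:twist}
Let $W=V^*$, let $N_1\subseteq N_2\subseteq\ldots$ be subspaces of $X$ with dense union $X_0$, and let $\eps_n\geq0$ be summable.
Let $\sigma_n\colon N_n\to\Bdd(X,W)^*$ be linear maps such that
\begin{equation}
\label{eq:approx}
|x^*(x)|+|\langle\sigma_n(x),a\rangle|
\leq(1+\eps_n)\|x\|\sup_{z\in B_{N_{n+1}}}\big(|x^*(z)|+\|a(z)\|\big)
\end{equation}
for all $x\in N_n$, $x^*\in X^*$ and $a\in\Bdd(X,W)$.
Assume that there are $a_0\in\Bdd(X,W)$, $b\in\Bdd(X)$ and $x_1\in X_0$ with $bx_1\in X_0$ such that the limits
\[
\lim_n\langle\sigma_n(x_1),a_0b\rangle\quad\text{and}\quad\lim_n\langle\sigma_n(bx_1),a_0\rangle
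\]
exist and are different.
Then there is a contractive projection $r\colon\Bdd(X,Y_W)^{**}\to\Bdd(X,Y_W)$ that is not a right $\Bdd(X)$-module map.
If every $\sigma_n$ takes values in $X\tensProj V$, then $r$ can be chosen with \weakStar{} closed kernel.
\end{prp}
\begin{proof}
Set $E=\Bdd(X,Y_W)$ and $C_m=\prod_{n\geq m}(1+\eps_n)$, so that $C_m\to1$.
We claim that for $f\in E$ and $x\in N_m$ we have
\begin{equation}
\label{eq:key}
|f_0(x)|+\sum_{1\leq n<m}\|f_n(x)\|+\sum_{n\geq m}|\langle\sigma_n(x),f_n\rangle|\leq C_m\|f\|\|x\|.
\end{equation}
First note that \eqref{eq:approx} remains true if $|x^*(\cdot)|$ is replaced on both sides by a bounded seminorm $p$ on $N_{n+1}$.
Indeed, by the Hahn--Banach theorem there is $x^*\in X^*$ with $x^*(x)=p(x)$ and $|x^*(\cdot)|\leq p$ on $N_{n+1}$.

Fix $M$.
For $m\leq M+1$, let $q_m$ be the seminorm on $N_m$ given by the left-hand side of \eqref{eq:key}, with the last sum stopped at $n=M$.
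For $m\leq M$, apply the seminorm version of \eqref{eq:approx} to $\sigma_m$, to $a=f_m$, and to the seminorm $p=q_{m+1}-\|f_m(\cdot)\|$.
This gives
\[
\sup_{B_{N_m}}q_m\leq(1+\eps_m)\sup_{B_{N_{m+1}}}q_{m+1}.
\]
Since $q_{M+1}\leq\|f\|$ on the unit ball, the claim follows by iterating and letting $M\to\infty$.

Define functionals on $E$ by
\begin{align*}
\omega_{n,x,v}(f)&=\langle f_n(x),v\rangle &&(n\geq1,\ x\in X,\ v\in V),\\
\tau_{m,x}(f)&=f_0(x)+\sum_{n\geq m}\langle\sigma_n(x),f_n\rangle &&(m\geq1,\ x\in N_m).
\end{align*}
Fix a free ultrafilter $\mathcal{U}$ on $\NN$.
Given $f^{**}\in E^{**}$, define linear maps $g_n\colon X\to W$ for $n\geq1$, and $g_0\colon X_0\to\KK$, by
\[
\langle g_n(x),v\rangle=\langle f^{**},\omega_{n,x,v}\rangle
\quad\text{and}\quad
g_0(x)=\lim_{m\to\mathcal{U}}\langle f^{**},\tau_{m,x}\rangle.
\]
By \eqref{eq:key}, we have $\|c\tau_{m,x}+\sum_{1\leq n<m}\omega_{n,x,v_n}\|\leq C_m\|x\|$ whenever $|c|\leq1$ and $v_n\in B_V$.
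Therefore
\[
|\langle f^{**},\tau_{m,x}\rangle|+\sum_{1\leq n<m}\|g_n(x)\|\leq C_m\|f^{**}\|\|x\|.
\]
Letting $m\to\mathcal{U}$, we see that $(g_0,g_1,\ldots)$ extends to an operator $r(f^{**})\in E$ of norm at most $\|f^{**}\|$.
For $f\in E$, the series in \eqref{eq:key} converges, so $\tau_{m,x}(f)\to f_0(x)$.
Thus $r$ is a contractive projection.

Let $f^{(k)}\in E$ have $k$-th entry $a_0$ and all other entries zero, and let $f^{**}$ be the \weakStar{} limit of these operators along $\mathcal{U}$.
For $k\geq m$ and $x\in N_m$, we have $\tau_{m,x}(f^{(k)})=\langle\sigma_k(x),a_0\rangle$ and $\tau_{m,x}(f^{(k)}b)=\langle\sigma_k(x),a_0b\rangle$.
Hence
\[
r(f^{**}b)_0(x_1)=\lim_k\langle\sigma_k(x_1),a_0b\rangle\neq\lim_k\langle\sigma_k(bx_1),a_0\rangle=r(f^{**})_0(bx_1),
\]
and $r$ is not a module map.

Lastly, assume that each $\sigma_n$ takes values in $X\tensProj V$.
Then $\tau_{m,x}-\tau_{m+1,x}$ lies in the closed span of the functionals $\omega_{m,z,v}$.
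So if $f^{**}$ annihilates all $\omega_{n,z,v}$, then $\langle f^{**},\tau_{m,x}\rangle$ does not depend on $m$.
It follows that $\ker(r)$ is the annihilator of the set of all $\omega_{n,z,v}$ and $\tau_{m,x}$, which is \weakStar{} closed.
\end{proof}

\begin{thm}
\label{thm:proj}
The following are equivalent:
\begin{enumerate}
\item $X$ is rigid.
\item For every dual Banach space $W$, every $W$-multiplier of $X$ is trivial.
\item For every Banach space $Y$, every contractive projection $\Bdd(X,Y)^{**}\to\Bdd(X,Y)$ is a right $\Bdd(X)$-module map.
\item The assertion in (3) holds for $Y=\KK\oplus_1\ell_1(X^{**})$.
\end{enumerate}
If these hold, then every isometric predual of $\Bdd(X,Y)$ is induced, for every $Y$.
\end{thm}
\begin{proof}
To show that (1) implies (3), let $r$, $f^{**}$, $y^*$ and $S$ be as in Lemma~\ref{lma:projToMult}.
Since $S$ is trivial, for $b\in\Bdd(X)$ we get
\[
y^*\circ r(f^{**}b)=S(\kappa_Xb)=S(\kappa_X)\circ b=y^*\circ r(f^{**})\circ b.
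\]
Norm-attaining functionals separate the points of $Y$, so $r(f^{**}b)=r(f^{**})b$.

Now let $S$ be a nontrivial $W$-multiplier, with $W$ a dual space.
Set $N_n=X$, $\eps_n=0$ and $\langle\sigma_n(x),a\rangle=S(a)(x)$.
By \eqref{eq:mult} and Lemma~\ref{lma:trivial}, Proposition~\ref{prp:twist} applies, so the assertion in (3) fails for $Y_W$.
This shows that (3) implies (2), and that (4) implies (1).
Clearly (2) implies (1), and (3) implies (4).
The last statement follows from Theorem~\ref{thm:GT}(2).
\end{proof}

\section{Isometric preduals of \texorpdfstring{$\Bdd(X,Y)$}{L(X,Y)}}
\label{sec:preduals}

A multiplier need not be \weakStar{} continuous, so the projection built from it in Theorem~\ref{thm:proj} need not come from a predual.
For separable $X$, we overcome this by local approximation; see Theorem~\ref{thm:sep}.
We then show in Theorem~\ref{thm:nonsep} that separability cannot be omitted.

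\begin{lma}
\label{lma:local}
Let $S$ be a $V^*$-multiplier of $X$, let $N\subseteq X$ be a finite-dimensional subspace, let $a_1,a_2\in\Bdd(X,V^*)$, and let $\eps>0$.
Then there are a finite-dimensional subspace $N'\supseteq N$ and a linear map $\sigma\colon N\to N'\otimes V$ such that
\[
|x^*(x)|+|\langle\sigma(x),a\rangle|\leq(1+\eps)\|x\|\sup_{z\in B_{N'}}\big(|x^*(z)|+\|a(z)\|\big)
\]
for all $x\in N$, $x^*\in X^*$ and $a\in\Bdd(X,V^*)$, and such that $|\langle\sigma(x),a_j\rangle-S(a_j)(x)|\leq\eps\|x\|$ for $x\in N$ and $j=1,2$.
\end{lma}
\begin{proof}
Set $V^+=\KK\oplus_\infty V$ and $Z=X\tensProj V^+$.
As a topological vector space, $Z=X\oplus(X\tensProj V)$, and $Z^*$ is the space of pairs $(x^*,a)$ with the norm $\|(x^*,a)\|$.
Hence
\[
\langle u(x),(x^*,a)\rangle=x^*(x)+S(a)(x)
\]
defines a contraction $u\colon N\to Z^{**}$.
Since $N$ is finite-dimensional, $\Bdd(N,Z^{**})=\Bdd(N,Z)^{**}$ isometrically \cite{Dea}.
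So there is a net of contractions $(s_i,\sigma_i)\colon N\to Z$ converging pointwise \weakStar{} to $u$.
The maps $s_i$ converge weakly in $\Bdd(N,X)$ to the inclusion.
After passing to convex combinations, we may assume that they converge in norm.

For large $i$, the map $x\mapsto(x,\sigma_i(x))$ then has norm less than $1+\eps$, and the functionals $\langle\sigma_i(\cdot),a_j\rangle-S(a_j)$ on $N$ have norm less than $\eps$.
These strict inequalities also hold for a small perturbation $\sigma$ of $\sigma_i$ with values in the algebraic tensor product $X\otimes V$.
As the finite-dimensional subspace $N'$ increases, the norm of $(x,\sigma(x))$ in $N'\tensProj V^+$ decreases to its norm in $Z$.
By Dini's theorem, the convergence is uniform for $x\in B_N$.
Thus there is $N'$ such that $(x,\sigma(x))$ has norm at most $(1+\eps)\|x\|$ in $N'\tensProj V^+$ for all $x\in N$.
Pairing with the restriction of $(cx^*,a)$ to $N'$, for a suitable $|c|=1$, gives the desired inequality.
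\end{proof}

\begin{thm}
\label{thm:sep}
Let $X$ be separable.
Then the following are equivalent:
\begin{enumerate}
\item $X$ is rigid.
\item For every Banach space $Y$, every isometric predual of $\Bdd(X,Y)$ is induced.
\item The assertion in (2) holds for $Y=\KK\oplus_1\ell_1(X^{**})$.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{thm:proj}, it remains to show that (3) implies (1).
Let $S$ be a nontrivial $X^{**}$-multiplier.
By Lemma~\ref{lma:trivial}, there are $a_0$, $b$ and $x_1$ with $S(a_0b)(x_1)\neq S(a_0)(bx_1)$.
Let $(z_n)_n$ be dense in $X$, and let $N_1$ be the span of $x_1$ and $bx_1$.
Given $N_n$, apply Lemma~\ref{lma:local} with $V=X^*$ to $N_n$, to the operators $a_0$ and $a_0b$, and to $\eps_n=2^{-n}$.
We obtain $N'$ and $\sigma_n\colon N_n\to N'\otimes V$, and we set $N_{n+1}=N'+\KK z_n$.

Then \eqref{eq:approx} holds, and the two limits in Proposition~\ref{prp:twist} equal $S(a_0b)(x_1)$ and $S(a_0)(bx_1)$.
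We obtain a contractive projection with \weakStar{} closed kernel that is not a module map.
By Theorem~\ref{thm:GT}(2), the associated isometric predual is not induced.
\end{proof}

\begin{exa}
\label{exa:R}
Let $\mathcal{R}=\bigotimes_nM_2$ be the hyperfinite $\mathrm{II}_1$-factor with trace $\tau$, and let $X=L^1(\mathcal{R},\tau)$.
Then $X$ is the strongly unique isometric predual of its dual, and it has no nontrivial $\ell_1$-decomposition.
We claim that $X$ is not rigid.

Let $u_n$ be $\mathrm{diag}(1,-1)$ in the $n$-th tensor factor, and set $p_n^\pm=(1\pm u_n)/2$.
Fix a free ultrafilter $\mathcal{U}$ on $\NN$.
For $a=(a_n)_n\in\Bdd(X,\ell_\infty)$, set $S(a)(x)=\lim_{\mathcal{U}}a_n(u_nx)$.
The elements $x_n^\pm=p_n^\pm xp_n^\pm$ satisfy $\|x_n^+\|+\|x_n^-\|\leq\|x\|$.
Since $\|u_nx-xu_n\|\to0$, both $x-(x_n^++x_n^-)$ and $u_nx-(x_n^+-x_n^-)$ tend to zero.
This yields \eqref{eq:mult}.
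As $u_nx\to0$ weakly, $S$ vanishes on rank-one operators, while $S(a)=\tau$ for $a_n=\tau(u_n\,\cdot)$.
So $S$ is nontrivial, and the claim follows from Theorem~\ref{thm:proj}.
By Theorem~\ref{thm:sep}, some $\Bdd(X,Y)$ has an isometric predual that is not induced.
\end{exa}

\begin{thm}
\label{thm:nonsep}
There is a Banach space $X$ of density $\aleph_1$ that is not rigid, and such that every isometric predual of $\Bdd(X,Y)$ is induced, for every $Y$.
\end{thm}
\begin{proof}
Choose a graph $\Gamma$ of cardinality $\aleph_1$ with the following property: for every countable $A\subseteq\Gamma$ and finite $C\subseteq A$, there is a vertex $\gamma\notin A$ whose neighbours in $A$ are exactly the elements of $C$.
Such a graph is obtained as an increasing union of $\omega_1$ countable graphs, adding at each step one new vertex for each finite set of old vertices.
Note that $\Gamma$ is connected.

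Let $D$ be the set of functions $z\colon\Gamma\to\KK$ with $|z|\leq1$ whose support is a finite clique.
Let $X$ be the completion of the finitely supported functions under the Minkowski functional of the convex hull of $D$.
We write $e_\gamma$ and $e_\gamma^*$ for the unit vectors and coordinate functionals, which have norm one.
Multiplication by a function of modulus at most one is a contraction on $X$.
Let $P_A$ denote multiplication by the indicator function of $A\subseteq\Gamma$.
We call an operator $a$ on $X$, with values in any space, \emph{countably supported} if $a=aP_A$ for some countable $A$.

\emph{Step 1: $X$ is not rigid.}
For each finite $C\subseteq\Gamma$, choose $\gamma(C)\notin C$ adjacent to all vertices in $C$.
Fix $\beta\in\Gamma$ and an ultrafilter $\mathcal{U}$ on the finite subsets of $\Gamma$ that refines the order filter.
For $a\in\Bdd(X,X^{**})$, set
\[
S(a)=\lim_{C\to\mathcal{U}}\langle a(e_{\gamma(C)}),e_{\gamma(C)}^*\rangle\,e_\beta^*.
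\]
If $z\in D$ is supported in $C$ and $e=e_{\gamma(C)}$, then $z\pm e\in D$, and therefore
\[
|x^*(z)|+\|a(e)\|\leq\tfrac12\sum_\pm\big(|x^*(z\pm e)|+\|a(z\pm e)\|\big)\leq\|(x^*,a)\|.
\]
Hence $S$ is a multiplier.
It is nontrivial, since $S(\kappa_X)=e_\beta^*$, while $S(\theta_{w,e_\beta^*})=0$ for all $w\in X^{**}$.

\emph{Step 2: For every $W$-multiplier $S$, there is $w^*\in W^*$ such that $S(a)=w^*\circ a$ for all countably supported $a$.}
Let $C$ be a nonempty finite clique, and set $x=\sum_{\beta\in C}e_\beta$.
Let $a=aP_A$, where $A\supseteq C$ is countable.
Choose $\gamma\notin A$ whose neighbours in $A$ are exactly $C$.
Set $x_\pm=x\pm e_\gamma\in D$ and $x_\pm^*=\sum_{\beta\in C}e_\beta^*\pm e_\gamma^*$, so that $x_\pm^*(x_\pm)=\|x_\pm^*\|=|C|+1$.

Suppose that $z_n\in D$ and $x_\pm^*(z_n)\to|C|+1$.
Then $z_n(\beta)\to1$ for $\beta\in C$.
Moreover, eventually $z_n(\gamma)\neq0$, which forces $P_Az_n$ to be supported in $C$.
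Thus $a(z_n)\to a(x)=a(x_\pm)$.
Lemma~\ref{lma:exposed} gives $|S(a)(x_\pm)|\leq\|a(x)\|$, and averaging gives $|S(a)(x)|\leq\|a(x)\|$.

Taking $C=\{\beta\}$, we find $w_\beta^*\in W^*$ with $S(a)(e_\beta)=w_\beta^*(a(e_\beta))$ for all countably supported $a$.
Taking for $C$ an edge $\{\beta,\beta'\}$, and $a=\theta_{w,e_\beta^*-e_{\beta'}^*}$, we get $w_\beta^*(w)=w_{\beta'}^*(w)$.
Since $\Gamma$ is connected, Step~2 follows.

\emph{Step 3: Isometric preduals are induced.}
Let $G$ be an isometric predual of $E=\Bdd(X,Y)$, with associated projection $r$.
Let $\pi$ be as in Theorem~\ref{thm:GT}(1), with $x_0=e_\beta$ and $x_0^*=e_\beta^*$ for some $\beta$.
It suffices to show that $r=r_\pi$.

Apply Step~2 to the multipliers from Lemma~\ref{lma:projToMult}.
It follows that, for fixed $f^{**}$ and countably supported $b\in\Bdd(X)$, the vector $r(f^{**}b)(x)$ depends only on $b(x)$.
In particular, $r(f^{**}P_A)(x)=r(f^{**}\theta_{P_Ax,x_0^*})(x_0)$ for countable $A$.
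By Theorem~\ref{thm:GT}(1), this means that
\begin{equation}
\label{eq:ctble}
r(f^{**}P_A)=r_\pi(f^{**})P_A.
\end{equation}

For $\varphi\in G$, set $\varphi_A(f)=\varphi(fP_A)$.
We claim that the net $(\varphi_A)_A$, indexed by the countable subsets of $\Gamma$, is norm Cauchy.
If not, there are $\delta>0$, countable sets $A_1\subseteq A_2\subseteq\ldots$ and $f_n\in B_E$ such that the operators $g_n=f_nP_{A_{n+1}\setminus A_n}$ satisfy $|\varphi(g_n)|\geq\delta$.
Let $g^{**}\in E^{**}$ be a \weakStar{} cluster point of $(g_n)_n$, and set $A=\bigcup_nA_n$.
Then $g^{**}=g^{**}P_A$.
Since $\|g_n(x)\|\to0$ for each $x$, we have $r_\pi(g^{**})=0$.
By \eqref{eq:ctble}, we get $r(g^{**})=0$, and thus $\langle g^{**},\varphi\rangle=0$.
This contradiction proves the claim.

Consequently, $T(f)=\lim_AfP_A$ exists in the topology $\sigma(E,G)$ and defines a contraction $T$ on $E$.
For $B\subseteq A$, we have $\|P_A-2P_B\|\leq1$, whence $\|T(f)-2fP_B\|\leq\|f\|$.
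Every $x\in X$ satisfies $x=P_Bx$ for some countable $B$, so $\|2-T\|\leq1$.
Since $1=\frac12(T+(2-T))$, the transpose of $T$ fixes each extreme point of $B_{E^*}$, and therefore $T=1$.
Hence $\varphi_A\to\varphi$ in norm.
Using \eqref{eq:ctble} at the third step, we conclude that
\[
\varphi(r(f^{**}))
=\langle f^{**},\varphi\rangle
=\lim_A\langle f^{**}P_A,\varphi\rangle
=\lim_A\varphi_A(r_\pi(f^{**}))
=\varphi(r_\pi(f^{**}))
\]
for all $\varphi\in G$ and $f^{**}\in E^{**}$.
Thus $r=r_\pi$.
\end{proof}

\section{Preduals of \texorpdfstring{$\Bdd(X,Y)$}{L(X,Y)} for \texorpdfstring{$X$}{X} with the Radon--Nikod\'ym property}

In this section we describe rigidity for spaces with many strongly exposed points, and we classify the isometric preduals of $\Bdd(X,Y)$; see Theorem~\ref{thm:RNP} and Corollary~\ref{cor:class}.
The use of such points for uniqueness of preduals is classical; see \cite{God}.

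Recall that $x\in B_X$ is \emph{strongly exposed} by $x^*$ if $\|x^*\|=x^*(x)=1$ and every sequence $(z_n)_n$ in $B_X$ with $x^*(z_n)\to1$ converges to $x$.
We write $D_X$ for the set of strongly exposed points of $B_X$.
If $X$ has the RNP, then $B_X$ is the closed convex hull of $D_X$ \cite{Phe}.

\begin{prp}
\label{prp:exist}
If $D_X\neq\emptyset$, then $\Bdd(X,Y)$ has an isometric predual if and only if $Y$ does.
\end{prp}
\begin{proof}
Only the forward implication needs proof, and we may assume $Y\neq\{0\}$.
Let $G$ be an isometric predual of $E=\Bdd(X,Y)$, and let $x$ be strongly exposed by $x^*$.
Since $\ev_x$ identifies $E/\ker(\ev_x)$ isometrically with $Y$, it suffices to show that $\ker(\ev_x)$ is $\sigma(E,G)$-closed.
By the Krein--\v{S}mulian theorem, we may consider a net $(f_i)_i$ in the unit ball of $\ker(\ev_x)$, with limit $f$.
Write $f(x)=\|f(x)\|y$ with $\|y\|=1$, and let $\eps>0$.
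As $x$ is strongly exposed, the number $\delta$ in the proof of Lemma~\ref{lma:exposed} can be chosen for all $a=f_i$ simultaneously.
So \eqref{eq:large} provides $\lambda>0$ with $\|f_i+\lambda\theta_{y,x^*}\|\leq\lambda+\eps$ for all $i$.
Balls are $\sigma(E,G)$-closed, whence
\[
\lambda+\|f(x)\|\leq\|f+\lambda\theta_{y,x^*}\|\leq\lambda+\eps.
\]
Thus $f(x)=0$.
\end{proof}

\begin{pgr}
\label{pgr:diag}
Assume that $B_X$ is the closed convex hull of $D_X$.
We call $T\in\Bdd(X)$ \emph{diagonal} if each $x\in D_X$ is an eigenvector, say $Tx=\lambda_xx$.
Then $\|T\|=\sup_x|\lambda_x|$.

An \emph{$L$-projection} is an idempotent $P$ with $\|z\|=\|Pz\|+\|z-Pz\|$ for all $z$.
The $L$-projections are exactly the diagonal idempotents.
Indeed, every extreme point of $B_X$ lies in the range or the kernel of an $L$-projection.
Conversely, a diagonal idempotent satisfies $\|Pz\|+\|z-Pz\|\leq1$ on $D_X$, and hence on $B_X$.
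\end{pgr}

The last implication in the next proof is a variant of known facts about scalar multipliers; compare \cite[Section~I.3]{HWW} and \cite{Jar}.

\begin{thm}
\label{thm:RNP}
Assume that $B_X$ is the closed convex hull of $D_X$.
Then the following are equivalent:
\begin{enumerate}
\item $X$ is rigid.
\item For every Banach space $Y$, every isometric predual of $\Bdd(X,Y)$ is induced.
\item Every isometric predual of $\Bdd(X,\ell_1)$ is induced.
\item Every diagonal operator on $X$ is scalar.
\end{enumerate}
If $\KK=\RR$, or if $X$ is reflexive, then these are also equivalent to:
\begin{enumerate}
\item[(5)] $X$ is not the $\ell_1$-sum of two nonzero subspaces.
\end{enumerate}
\end{thm}
\begin{proof}
By Theorem~\ref{thm:proj}, (1) implies (2), which clearly implies (3).

To show that (3) implies (4), let $T$ be a nonscalar diagonal contraction.
For $x^*,a\in X^*$ and $z\in D_X$, we have $|x^*(z)+a(Tz)|\leq|x^*(z)|+|a(z)|$.
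Hence $S(a)=a\circ T$ is a nontrivial $\KK$-multiplier.
Apply Proposition~\ref{prp:twist} with $N_n=X$, $\eps_n=0$ and $\sigma_n(x)=Tx\in X=X\tensProj\KK$.
Since $Y_\KK=\ell_1$, we see that (3) fails.

To show that (4) implies (1), let $S$ be a $W$-multiplier.
For $x\in D_X$, Lemma~\ref{lma:exposed} gives $|S(a)(x)|\leq\|a(x)\|$ for all $a$.
So there is $w_x^*\in W^*$ with $S(a)(x)=w_x^*(a(x))$.
Given $w\in W$, define a bounded operator $T_w\colon X\to X^{**}$ by $\langle T_wx,x^*\rangle=S(\theta_{w,x^*})(x)$.
Then $T_wx=w_x^*(w)x$ for $x\in D_X$.
Thus $T_w$ takes values in $X$ and is diagonal, hence scalar.
Therefore $w_x^*$ does not depend on $x$, and $S$ is trivial.

By Paragraph~\ref{pgr:diag}, (4) implies (5).
For the converse, let $T$ be a nonscalar diagonal operator, and set $\Lambda=\{\lambda_x:x\in D_X\}$.
It suffices to find polynomials $p_n$ that are uniformly bounded on $\Lambda$ and converge pointwise on $\Lambda$ to a nonconstant $\{0,1\}$-valued function.
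Indeed, $p_n(T)$ then converges strongly to a diagonal idempotent other than $0$ and $1$.
If $\KK=\RR$, we approximate a step function.

Now let $X$ be complex and reflexive.
After scaling, $\|T\|=1$ and $1\in\overline{\Lambda}$.
Replacing $T$ by $(1+T)/2$, we may also assume that $|t|<1$ for $t\in\overline{\Lambda}\setminus\{1\}$.
If $1\in\Lambda$, take $p_n(t)=t^n$.
We show that the case $1\notin\Lambda$ cannot occur.

Set $U_1=\overline{\Lambda}$.
Given a relatively open neighbourhood $U_k\subseteq\overline{\Lambda}$ of $1$, choose $n_k$ with $|t^{n_k}|\leq2^{-k-1}$ on $\overline{\Lambda}\setminus U_k$.
Next, choose $\lambda_k\in\Lambda$ with $|\lambda_k^{n_k}|\geq\frac12$, and then $m_k$ with $|\lambda_k^{m_k}|\leq\frac12$.
Set $q_k(t)=t^{n_k}(1-t^{m_k})$, and let $U_{k+1}\subseteq U_k$ be a relatively open neighbourhood of $1$ on which $|q_k|\leq2^{-k}$.
Then $|q_k(\lambda_k)|\geq\frac14$.
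Moreover, $|q_k|\leq2^{-k}$ outside $U_k\setminus U_{k+1}$, so $\sum_k|q_k|\leq3$ on $\Lambda$.

Let $x_k^*$ be a functional of norm one that norms a unit eigenvector for $\lambda_k$, and set $z_k^*=x_k^*\circ q_k(T)$.
Then $\|z_k^*\|\geq\frac14$, and $\sum_k|z_k^*(z)|\leq3$ for $z\in D_X$, hence for $z\in B_X$.
This is impossible, since weakly unconditionally Cauchy series converge in the reflexive space $X^*$.
\end{proof}

\begin{cor}
\label{cor:LUR}
Locally uniformly convex spaces are rigid.
In particular, for $1<p<\infty$, $L^p(\mu)\neq\{0\}$ and any $Y$, the isometric preduals of $\Bdd(L^p(\mu),Y)$ correspond bijectively to those of $Y$.
\end{cor}
\begin{proof}
Every unit vector is strongly exposed, and an operator for which every nonzero vector is an eigenvector is scalar.
\end{proof}

\begin{cor}
\label{cor:class}
Let $X$ be reflexive, or real with the RNP.
Then $X$ is an $\ell_1$-sum of nonzero rigid spaces $X_i$, $i\in I$.
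For every $Y$, assigning to $(F_i)_{i\in I}$ the $\ell_1$-sum of the spaces $X_i\overline{\otimes}_YF_i$ is a bijection from the families of isometric preduals of $Y$ onto the isometric preduals of $\Bdd(X,Y)$.
\end{cor}
\begin{proof}
Call two points of $D_X$ equivalent if they are fixed by the same $L$-projections.
Let $D_i$, $i\in I$, be the classes, and let $X_i$ be the closed span of $D_i$.
By Paragraph~\ref{pgr:diag}, products and complements of $L$-projections are $L$-projections.
So given finitely many classes, some $L$-projection is the identity on a prescribed one and zero on the others.
Hence $X$ is the $\ell_1$-sum of the $X_i$.
An $L$-projection on $X_i$ extends to one on $X$, and is therefore $0$ or $1$.
Thus $X_i$ is rigid by Theorem~\ref{thm:RNP}.

The space $\Bdd(X,Y)$ is the $\ell_\infty$-sum of the spaces $\Bdd(X_i,Y)$.
Let $G$ be an isometric predual.
Since $M$-projections on a dual space are \weakStar{} continuous \cite[Theorem~I.1.9]{HWW}, $G$ contains an isometric predual $G_i$ of each summand.
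The $\ell_1$-sum of the $G_i$ is a predual of $\Bdd(X,Y)$ contained in $G$, and so it equals $G$.
Conversely, every such $\ell_1$-sum is an isometric predual.
Now apply Theorems~\ref{thm:proj} and~\ref{thm:GT}(2) to each $X_i$.
\end{proof}

\begin{exa}
For complex spaces with the RNP, condition (5) of Theorem~\ref{thm:RNP} does not imply rigidity.
Let $H$ be the space of holomorphic functions $g$ on the unit disc with $\|g\|=\sup_z(1-|z|^2)|g(z)|<\infty$.
Let $X\subseteq H^*$ be the closed span of the functionals $d_z(g)=(1-|z|^2)g(z)$.
Then $X^*=H$ and $X$ is a separable dual space \cite{RS}, so it has the RNP.
Its unit ball is the closed absolutely convex hull of the $d_z$, and $z\mapsto d_z$ is norm continuous.

The function $k_z(w)=(1-|z|^2)(1-\bar zw)^{-2}$ satisfies $|d_w(k_z)|=1-|\frac{z-w}{1-\bar zw}|^2$, so it strongly exposes $d_z$.
Since the disc is connected, the only $L$-projections on $X$ are $0$ and $1$.
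However, multiplication by the coordinate function is a nontrivial $\mathbb{C}$-multiplier of $X$.
By Theorem~\ref{thm:proj}, $X$ is not rigid.
\end{exa}

\section{Preduals of spaces of Lipschitz maps}

In this section the scalars are real.
For a pointed metric space $M$, the Lipschitz-free space $\mathcal{F}(M)$ satisfies $\Bdd(\mathcal{F}(M),Y)=\Lip_0(M,Y)$.
Aliaga, C\'uth and Vico \cite{ACV} recently proved that $\Lip_0(M,\RR)$ has a strongly unique isometric predual for every $M$.
We treat arbitrary target spaces when $M$ is a Banach space.
The first step of the proof is a version of Weaver's ball argument; see \cite{Wea} and \cite[Proposition~3.1]{ACV}.

\begin{thm}
\label{thm:Lip}
Let $M$ be a real Banach space of dimension at least two.
Then $\mathcal{F}(M)$ is rigid.
Hence, for every $Y$, the isometric preduals of $\Lip_0(M,Y)$ correspond bijectively to those of $Y$.
\end{thm}
\begin{proof}
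We work with Lipschitz maps modulo constants, so that $\|(g,a)\|$ is the Lipschitz constant of $(g,a)\colon M\to\RR\oplus_1W$.
We write $B(p,d)$ for closed balls.
Let $S$ be a $W$-multiplier.

Suppose that $a$ is constant on $B(p,3d)$, and let $\|q-p\|=d>0$.
Set $g(s)=\max\{0,d-\|s-p\|\}$ and $\lambda=2\|a\|$.
The difference quotient of $(\lambda g,a)$ at $s,t$ is at most $\lambda$ if both points lie in $B(p,3d)$, or both lie outside $B(p,d)$.
Otherwise $\|s-t\|\geq2d$, and it is at most $\lambda/2+\|a\|=\lambda$.
Thus $\|(\lambda g,a)\|\leq\lambda$, and \eqref{eq:mult} gives $S(a)(p)=S(a)(q)$.
Consequently, $S(a)$ is constant along every arc near which $a$ vanishes.

We claim that $a(p)=a(q)$ implies $S(a)(p)=S(a)(q)$.
We may assume that $p\neq q$ and $a(p)=a(q)=0$.
Let $0<\delta<\|p-q\|/4$.
Let $\chi_p\colon M\to[0,1]$ be $\delta^{-1}$-Lipschitz, equal to $1$ on $B(p,\delta)$ and to $0$ outside $B(p,2\delta)$.
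Then $\|\chi_pa\|\leq3\|a\|$, and $S(\chi_pa)$ is constant on $[p,q]\setminus B(p,2\delta)$.
So its values at $p$ and $q$ differ by at most $6\delta\|a\|$.
The same holds for the analogous function $\chi_q$.

The map $a'=(1-\chi_p-\chi_q)a$ vanishes on $B(p,\delta)\cup B(q,\delta)$.
Choose arcs $L_1$ and $L_2$ from $p$ to $q$ that meet only at their endpoints.
Removing the two open $\delta$-balls leaves disjoint compact sets $K_1$ and $K_2$.
Let $\chi$ be a Lipschitz function with bounded support, equal to $0$ near $K_1$ and to $1$ near $K_2$.
Then $\chi a'$ vanishes near $L_1$, and $(1-\chi)a'$ vanishes near $L_2$.
Hence $S(a')(p)=S(a')(q)$, and the claim follows by letting $\delta\to0$.

By the claim, for $p\neq q$ there is $w^*_{p,q}=w^*_{q,p}\in W^*$ with
\[
S(a)(p)-S(a)(q)=w^*_{p,q}(a(p)-a(q))
\]
for all $a$.
Given distinct points $p,q,s$ and $w\in W$, choose $a$ with $a(p)=w$ and $a(q)=a(s)=0$.
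Then $w^*_{p,q}(w)=w^*_{p,s}(w)$.
So all these functionals coincide, and $S$ is trivial.
\end{proof}

\section{A predual of \texorpdfstring{$\Bdd(L^1)$}{L(L1)}}

In this section we show that $\Bdd(L^1)$ is isometric to the dual space $\Bdd(L^1,M(K))$, where $K$ is the Cantor set; see Theorem~\ref{thm:L1}.
We represent operators by measures, as in \cite{Kal}, and then use a Cantor--Bernstein argument.

\begin{pgr}
\label{pgr:measures}
Let $\Delta=(\mathbb{Z}/2)^{\NN}$ and $K=\Delta\times\Delta$, and write $t\in K$ as $(t_1,t_2)$.
Let $m$ be Haar measure on $K$.
Then $L^1=L^1(K,m)$ is isometric to $L^1[0,1]$.

A \emph{band} of measures is a closed subspace that contains every measure absolutely continuous with respect to the variation of one of its elements.
Let $\mathcal{M}$ be the band of Borel measures $\mu$ on $K\times K$ for which the first marginal of $|\mu|$ is absolutely continuous with respect to $m$, and let $\rho(\mu)\in L^1$ denote its density.
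The map $\rho$ is additive on mutually singular measures.
Let $\mathcal{M}_0\subseteq\mathcal{M}$ be the band of those $\mu$ for which the second marginal of $|\mu|$ is absolutely continuous as well.

The space $C(K\times K)$ is dense in $L^1(K,C(K))=L^1\tensProj C(K)$.
Therefore
\[
\Bdd(L^1,M(K))=L^1(K,C(K))^*=\{\mu\in\mathcal{M}:\rho(\mu)\in L^\infty\},
\]
with norm $\|\rho(\mu)\|_\infty$.
The operator given by $\mu$ maps the indicator function of $A$ to the measure $\mu(A\times\cdot\,)$.
It takes values in $L^1\subseteq M(K)$ if and only if $\mu(A\times N)=0$ for all Borel sets $A$ and $m$-null sets $N$, that is, if and only if $\mu\in\mathcal{M}_0$.
\end{pgr}

Fix a homeomorphism $\iota\colon K\to\Delta$.
The next proof is a dyadic form of the second moment argument for occupation densities of random functions; see \cite{Kah}.

\begin{lma}
\label{lma:random}
Let $\mu$ be a positive measure on $K\times K$ whose first marginal is at most $m$, and let $c\in\Delta$.
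Then there is a continuous map $h\colon\Delta\to\Delta$ such that the continuous injection
\[
\Phi\colon K\times K\to K\times K,\qquad\Phi(t,s)=\big(t,\,(t_1+c,\ \iota(s)+h(t_2))\big),
\]
satisfies $\Phi_*\mu\in\mathcal{M}_0$.
\end{lma}
\begin{proof}
For $u\in\Delta$, let $u|_n$ denote its first $n$ coordinates.
Choose independent fair bits $\xi_j(\alpha)$, for $j\geq1$ and $\alpha\in(\mathbb{Z}/2)^{2j}$, and set $h(u)_j=\xi_j(u|_{2j})$.
Let $J(u,u')$ be the number of $j\geq1$ with $u|_{2j}=u'|_{2j}$.
The set $\{J\geq j\}$ has Haar measure $4^{-j}$, so $I=\iint2^{J(u,u')}\,du\,du'$ is finite.
For $j>J(u,u')$, the differences $h(u)_j-h(u')_j$ are independent fair bits.
Hence, for any $s,s'\in K$, the points $\iota(s)+h(u)$ and $\iota(s')+h(u')$ agree in the first $n$ coordinates with probability at most $2^{J(u,u')-n}$.

Let $\nu$ be the second marginal of $\Phi_*\mu$.
Partition $K$ into $4^n$ cylinders $Q$ according to the first $n$ coordinates in both factors, and let $\nu_n$ be the function equal to $\nu(Q)/m(Q)$ on $Q$.
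Then $\|\nu_n\|_2^2=4^n\sum_Q\nu(Q)^2$.
The last sum is the $\mu\times\mu$-measure of the set of pairs whose images lie in a common cylinder.
Using that the first marginal of $\mu$ is at most $m$, we get
\[
\mathbb{E}\|\nu_n\|_2^2\leq4^n\iint\mathbf{1}\big[t_1|_n=t_1'|_n\big]\,2^{J(t_2,t_2')-n}\,dm(t)\,dm(t')=I.
\]
By Fatou's lemma, $\liminf_n\|\nu_n\|_2<\infty$ for some choice of the bits.
Since $\nu_nm\to\nu$ \weakStar{}, the measure $\nu$ then has a density in $L^2$.
\end{proof}

\begin{thm}
\label{thm:L1}
The space $\Bdd(L^1)$ is isometrically isomorphic to $L^1(K,C(K))^*$.
However, no predual of $\Bdd(L^1)$, isometric or not, makes it a right dual Banach algebra.
\end{thm}
\begin{proof}
By Paragraph~\ref{pgr:measures}, for the first statement it suffices to find a linear bijection $U\colon\mathcal{M}\to\mathcal{M}_0$ with $\rho\circ U=\rho$.

Choose a maximal family $(\mu_i)_i$ of nonzero, pairwise singular, positive measures with first marginal at most $m$.
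For $\mu\in\mathcal{M}$, the measure $(1+\rho(\mu)(t))^{-1}|\mu|$ is equivalent to $|\mu|$ and has first marginal at most $m$.
By maximality, $\mathcal{M}$ is therefore the $\ell_1$-sum of the bands $L^1(\mu_i)$.
There are only $2^{\aleph_0}$ Borel measures on $K\times K$, so we can choose pairwise distinct $c_i\in\Delta$.
Let $\Phi_i$ be given by Lemma~\ref{lma:random} for $\mu_i$ and $c_i$.
The range of $\Phi_i$ lies in $\{(t,s):s_1=t_1+c_i\}$, and these sets are pairwise disjoint.
Define
\[
\Psi\colon\mathcal{M}\to\mathcal{M}_0,\qquad\Psi\Big(\sum_i\nu_i\Big)=\sum_i(\Phi_i)_*\nu_i\qquad(\nu_i\in L^1(\mu_i)).
\]
Each $\Phi_i$ is injective and preserves the first coordinate.
Hence $\Psi$ is a linear isometry with $|\Psi\nu|=\Psi|\nu|$ and $\rho\circ\Psi=\rho$.
Its range is the $\ell_1$-sum of the bands $L^1((\Phi_i)_*\mu_i)$, which is a band.
So $\Psi$ maps bands onto bands and preserves mutual singularity.

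Let $\mathcal{D}$ be the band complementary to $\mathcal{M}_0$ in $\mathcal{M}$.
Since $\mathcal{D}$ is singular to the range of $\Psi$, the bands $\Psi^n(\mathcal{D})$, $n\geq0$, are pairwise singular.
Let $\mathcal{B}$ be their $\ell_1$-sum, and let $\mathcal{B}'$ be the complementary band.
Then $\mathcal{B}=\mathcal{D}\oplus\Psi(\mathcal{B})$, and thus $\mathcal{M}_0=\Psi(\mathcal{B})\oplus\mathcal{B}'$.
Define $U$ to be $\Psi$ on $\mathcal{B}$ and the identity on $\mathcal{B}'$.
Then $U$ is a linear bijection onto $\mathcal{M}_0$, and $\rho\circ U=\rho$ because $\rho$ is additive on mutually singular measures.

Finally, $L^1$ is separable and fails the RNP, so it is not isomorphic to a dual space \cite[Chapter~III]{DU}.
By \cite[Theorem~A]{GT}, a predual making $\Bdd(L^1)$ a right dual Banach algebra would be induced by a predual of $L^1$.
This proves the second statement.
\end{proof}

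\end{document}
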